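\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\title{A dot-product bound from counting parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof that every finite $P\subset\R^2$ with $|P|\ge2$
contains a point $p$ with $|\{p\cdot q:q\in P\}|\gg|P|^{5/7}$. This
implies Lu's bound $|P|^{199/295}$ for the number of distinct dot
products. The proof counts one family of parallelograms in two ways.
Its only tools are Rolle's theorem and the Cauchy--Schwarz inequality;
it needs no incidence theorem, sumset inequality, or expander. As a
supplement, we show that one use of the Pach--Sharir theorem raises
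the exponent to $3/4$, still for a single point $p$.
\end{abstract}
\maketitle

\section{Introduction}

Given a finite set $P\subset\R^2$, write
\[
 \Lambda(P)=\{p\cdot q:p,q\in P\},\qquad N=|P|,\qquad
 \tau=\max_{p\in P}|\{p\cdot q:q\in P\}|.
\]
The problem is to bound $|\Lambda(P)|$, or the smaller \emph{pinned}
count $\tau$, from below in terms of $N$. For both, the exponent $2/3$
follows from the Szemer\'edi--Trotter theorem \cite{ST}. For
$|\Lambda(P)|$ it was raised, up to logarithms, to $2/3+1/3057$ by
Hanson, Roche-Newton, and Senger \cite{HRS} and to $2/3+7/1425$ by
Kokkinos \cite{Kok}. Lu \cite{Lu1} then proved
$|\Lambda(P)|\gg N^{199/295}$. That proof combines Szemer\'edi--Trotter,
the sumset inequalities of Ruzsa and Petridis, and a refinement of the
expander of Roche-Newton and Wong \cite{RNW}, which rests on the
Solymosi--Zahl theorem \cite{SZ}. More recently Lu \cite{Lu2} obtained
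$|\Lambda(P)|\gg N^{3/4}$ from Szemer\'edi--Trotter and a bound on the
multiplicative rank of cosines, proved by estimates at all places of a
number field; that paper also indicates a slight further gain.
Throughout, the constants implied by $\gg$ and $\ll$ are absolute.

\begin{theorem}\label{thm:main}
Every finite $P\subset\R^2$ with $N\ge2$ satisfies $\tau\gg N^{5/7}$.
In particular,
\[
 |\Lambda(P)|\gg|P|^{5/7}\ge|P|^{199/295}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{Lu1}. The proof occupies Sections
\ref{sec:rays}--\ref{sec:proof} and uses none of the results above.
Each ray from the origin that meets $P$ gives a cover of $P$ by at most
$\tau$ lines perpendicular to that ray. We count parallelograms whose
vertices are in $P$ and whose sides come from the covers of two
\emph{consecutive} rays.

\smallskip\noindent\textbf{Many parallelograms.}\enspace
The order in which the lines sweep through $P$ usually changes little
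from one cover to the next. Two neighboring points on a line of one
cover therefore tend to lie on nearby lines of the next cover (Lemma
\ref{lem:short}). There are few pairs of nearby lines, so many segments
join the same pair, and any two such segments span a parallelogram.

\smallskip\noindent\textbf{Few parallelograms.}\enspace
Once the rays through the four vertices are known, Rolle's theorem
leaves at most two choices for the pair of covers (Lemma
\ref{lem:rolle}). One vertex then determines the other three.

\smallskip
Section \ref{sec:incidence}, which is not needed for Theorem
\ref{thm:main}, combines the same two lemmas with a standard incidence
bound. This gives a pinned form of \cite[Theorem 1.1]{Lu2} without
number theory.

\begin{theorem}\label{thm:34}
Every finite $P\subset\R^2$ with $N\ge2$ satisfies $\tau\gg N^{3/4}$.
\end{theorem}

The pinned exponent recorded in \cite[Section 6]{Lu1} is $2/3$, and we
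know of no earlier statement of a larger one. Several of our devices
are borrowed. Joining consecutive points on lines and discarding long
gaps goes back to Sz\'ekely \cite{Sz} and Solymosi \cite{So}, and the
gain from counting only nearby pairs resembles the proximity method of
\cite{SZ}. That two points change order only once as a direction turns
is the basis of the allowable sequences of Goodman and Pollack
\cite{GP}. The quotient in \eqref{eq:cross} below is a cross-ratio of
four directions. Cross-ratios were applied to bilinear forms by
Iosevich, Roche-Newton, and Rudnev \cite{IRR}, and their logarithms are
the second differences in the squeezing arguments of
\cite{HRS,RNW,Lu1}, which are the closest precedents for our count.

\section{Four rays and two consecutive directions}\label{sec:rays}

One of the four half-open quadrants contains at least $(N-1)/4\ge N/8$
nonzero points of $P$, and a rotation about the origin moves these
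points into the open first quadrant. This does not increase $\tau$, so
from now on we assume $P\subset(0,\infty)^2$.

The \emph{slope} of a point $(x,y)$ is $y/x$. Let $0<s_1<\dots<s_D$ be
the slopes that occur in $P$, and write $i(q)=i$ if $q$ has slope
$s_i$. Put
\[
 \pi_j(x,y)=x+s_jy\qquad(1\le j\le D).
\]
A \emph{$j$-line} is a level line of $\pi_j$ that meets $P$. The dot
product with a point of $P$ of slope $s_j$ is a positive multiple of
$\pi_j$, so for each $j$ there are at most $\tau$ such lines. A $j$-line
misses the origin, so it has at most one point of each slope. In
particular $N\le\tau D$.

Set $k=N/(8\tau)$, which need not be an integer. The two theorems
assert that $k\ll N^{2/7}$ and $k\ll N^{1/4}$, so we may assume
$k\ge1$. Thus
\begin{equation}\label{eq:k}
 \tau\le\tau k=N/8,\qquad D\ge8k\ge8.
\end{equation}

A \emph{segment} is a triple $(j,q,q')$, where $j<D$ and $q,q'\in P$
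lie on a common $j$-line, with $i(q)<i(q')$. Its \emph{strip} is the
triple $(j,\pi_{j+1}(q),\pi_{j+1}(q'))$, which records the
$(j+1)$-lines through its ends. A point $q$ of slope $a$ satisfies
\[
 \pi_{j+1}(q)=f_j(a)\,\pi_j(q),\qquad\text{where}\quad
 f_j(a)=\frac{1+s_{j+1}a}{1+s_ja},
\]
and $f_j$ is strictly increasing on $(0,\infty)$. Hence a segment whose
ends have slopes $a<b$ satisfies
\begin{equation}\label{eq:cross}
 \frac{\pi_{j+1}(q')}{\pi_{j+1}(q)}=\frac{f_j(b)}{f_j(a)}>1.
\end{equation}

\begin{lemma}[Four rays]\label{lem:rolle}
Let $a,b,c,d>0$ with $a\ne b$ and $a\ne c$. Then
$f_j(b)/f_j(a)=f_j(d)/f_j(c)$ for at most two indices $j<D$.
\end{lemma}
\begin{proof}
The equation says that $R(s_j)=R(s_{j+1})$, where
\[
 R(s)=\frac{U(s)}{V(s)}=\frac{(1+as)(1+ds)}{(1+bs)(1+cs)}.
\]
By Rolle's theorem, it forces a zero of $U'V-UV'$ in $(s_j,s_{j+1})$.
This polynomial has degree at most two, since its cubic terms cancel.
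It is nonzero because $R$ is not constant: $U$ vanishes at $-1/a$ and
$V$ does not. The intervals $(s_j,s_{j+1})$ are disjoint, so at most two
of them contain a zero.
\end{proof}

\section{Many short segments occupy few strips}\label{sec:short}

\begin{lemma}[Short segments]\label{lem:short}
There is a set $E$ of at least $ND/4$ segments such that
\begin{enumerate}
\item each $(j,q,q')\in E$ is determined by $j$ and $q$;
\item each $(j,q,q')\in E$ has $i(q')-i(q)\le D/k$;
\item the segments in $E$ have at most $2N^2/k^3$ distinct strips.
\end{enumerate}
Moreover, $Dk^2\le16N$.
\end{lemma}
\begin{proof}
For $q\in P$ let $h_j(q)=|\{u\in P:\pi_j(u)\le\pi_j(q)\}|$. The
difference $\pi_j(u)-\pi_j(q)$ is monotone in $j$, so each $u$ enters
or leaves this set at most once as $j$ increases. Therefore
\begin{equation}\label{eq:variation}
 \sum_{j<D}|h_{j+1}(q)-h_j(q)|\le N.
\end{equation}

Start with all $ND$ pairs $(j,q)$, where $1\le j\le D$ and $q\in P$.
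Delete, in turn, those for which
\begin{itemize}
\item[(a)] $j=D$;
\item[(b)] the $(j+1)$-line through $q$ has fewer than $k$ points of $P$;
\item[(c)] $|h_{j+1}(q)-h_j(q)|>8N/D$.
\end{itemize}
Rule (a) removes $N$ pairs, and rule (b) removes at most $\tau k$ for
each $j$. Rule (c) removes at most $D/8$ for each $q$, by
\eqref{eq:variation}. By \eqref{eq:k}, each rule costs at most $ND/8$,
so at least $5ND/8$ pairs survive.

On each $j$-line, list the points $q$ for which $(j,q)$ survives in
order of increasing slope, and join each to the next by a segment. Along
this list $i$ increases, by less than $D$ in total. By \eqref{eq:cross},
$h_{j+1}$ also increases. Its total increase is at most $16N/D$, by rule
(c) and because $h_j$ is constant on the line. Hence each of the two
inequalities
\begin{equation}\label{eq:short}
 i(q')-i(q)\le\frac Dk,\qquad
 h_{j+1}(q')-h_{j+1}(q)\le\frac{16N}{Dk}
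\end{equation}
fails for at most $k$ of the segments formed on this line. Let $E$
consist of the segments, from all the lines, that satisfy both. A line
with $n$ surviving points contributes at least $n-1-2k\ge n-3k$
segments, and there are at most $D\tau$ lines. Thus
\[
 |E|\ge 5ND/8-3kD\tau=ND/4,
\]
and (1) and (2) hold by construction.

To count strips, fix $j$ and the value $\pi_{j+1}(q)$, in one of at most
$D\tau$ ways. Suppose that the corresponding segments of $E$ give
$r\ge1$ values of $\pi_{j+1}(q')$. All these values exceed
$\pi_{j+1}(q)$, and by rule (b) each is attained by at least $k$ points
of $P$. A segment giving the largest value therefore has
$h_{j+1}(q')-h_{j+1}(q)\ge rk$, and \eqref{eq:short} yields
\[
 1\le r\le\frac{16N}{Dk^2}.
\]
So there are at most $16N\tau/k^2=2N^2/k^3$ strips. Since $E$ is
nonempty, the same display gives $Dk^2\le16N$.
\end{proof}

\begin{remark}
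The last assertion is the known bound $\tau\gg\sqrt{ND}$, which is
deduced from Szemer\'edi--Trotter in \cite{HRS,Lu1,Lu2}. Here it follows
from the existence of one segment in $E$.
\end{remark}

\section{Proof of the main bound}\label{sec:proof}

Take $E$ from Lemma \ref{lem:short}. Let $Q$ be the number of ordered
pairs of segments $(j,q,q'),(j,u,u')\in E$ with the same strip. By
Cauchy--Schwarz,
\begin{equation}\label{eq:lower}
 Q\ge\frac{(ND/4)^2}{2N^2/k^3}=\frac{D^2k^3}{32}.
\end{equation}

By property (1), at most $ND$ of these pairs have $q=u$. In any other
pair, $q,q',u',u$ are the vertices of a parallelogram. Let $a,b,c,d$ be
the slopes of $q,q',u,u'$, respectively. Then $a\ne b$. Also $a\ne c$,
because $q$ and $u$ are distinct points of one $(j+1)$-line. Since the
strips agree, \eqref{eq:cross} gives
\[
 f_j(b)/f_j(a)=f_j(d)/f_j(c).
\]

There are $N$ choices for $q$, which fixes $a$, and at most $D$ choices
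for $c$. By property (2), there are then at most $D/k$ choices for each
of $b$ and $d$. Lemma \ref{lem:rolle} leaves at most two choices for
$j$. These data determine the pair: $q'$ is the point of slope $b$ on
the $j$-line through $q$, $u$ is the point of slope $c$ on the
$(j+1)$-line through $q$, and $u'$ is the point of slope $d$ on the
$j$-line through $u$. As $D\ge k$, we obtain
\begin{equation}\label{eq:upper}
 Q\le ND+\frac{2ND^3}{k^2}\le\frac{3ND^3}{k^2}.
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper} gives $k^5\le96ND$.
Multiplying by $k^2$ and using $Dk^2\le16N$, we find
\[
 k^7\le1536N^2<3^7N^2,\qquad\text{so}\qquad
 \tau=\frac N{8k}\ge\frac{N^{5/7}}{24}.
\]
The reduction to a quadrant cost only a constant factor. Since
$|\Lambda(P)|\ge\tau$ and $5/7-199/295=82/2065>0$, Theorem
\ref{thm:main} follows.
\qed

\begin{remark}[Why rays matter]
The grid $\{1,\dots,D\}\times\{1,\dots,D^2\}$ lies on $D$ parallel
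lines, and each of the $D$ forms $y+jx$, $1\le j\le D$, takes at most
$2N^{2/3}$ values on it. So the exponent $2/3$ could not be improved if
the rays were replaced by parallel lines. The step that fails is Lemma
\ref{lem:rolle}: the four lines $x=a$, $a+1$, $c$, $c+1$ admit a
parallelogram for every $j$.
\end{remark}

\subsection{Distinct pairs}

Omitting $q=p$ removes at most one value of $p\cdot q$ and leaves at
least one. Both theorems therefore also hold for dot products of
distinct points.

\section{Using an incidence theorem to reach $3/4$}\label{sec:incidence}

We use the following case of the theorem of Pach and Sharir \cite{PS}.
Let $X$ be a finite set of points and $\Gamma$ a finite set of simple
curves in the plane. Suppose that any two of the curves meet in at most
two points, and that any two of the points lie on at most two common
curves. Then the number of incidences satisfies
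\begin{equation}\label{eq:PS}
 I(X,\Gamma)\ll|X|^{2/3}|\Gamma|^{2/3}+|X|+|\Gamma|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:34}]
Take $E$ from Lemma \ref{lem:short}. The \emph{type} of a segment
$(j,q,q')\in E$ is the pair of slopes of $q$ and $q'$. Its \emph{curve}
is
\[
 \gamma_{j,\lambda}=\{(a,b)\in(0,\infty)^2:f_j(b)=\lambda f_j(a)\},
 \qquad\lambda=\frac{\pi_{j+1}(q')}{\pi_{j+1}(q)}>1.
\]
The curve depends only on the strip, and it contains the type by
\eqref{eq:cross}. Let $X$ and $\Gamma$ be the sets of types and curves
that occur.

We check the hypotheses of \eqref{eq:PS}. The curve
$\gamma_{j,\lambda}$ is the graph, over an open interval, of the
M\"obius map $a\mapsto f_j^{-1}(\lambda f_j(a))$. The fixed points of
this map are exactly $-1/s_j$ and $-1/s_{j+1}$, so the map determines
$j$, and then $\lambda$. Distinct M\"obius maps agree in at most two
points, so two curves meet at most twice. If distinct points $(a,b)$
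and $(c,d)$ lie on $\gamma_{j,\lambda}$, then $a\ne b$ because
$\lambda>1$, and $a\ne c$ because the curve is a graph. Lemma
\ref{lem:rolle} allows at most two values of $j$, and each determines
$\lambda=f_j(b)/f_j(a)$.

For $x=(a,b)\in X$, let $\mu(x)$ be the number of points of $P$ of slope
$a$. For $\gamma\in\Gamma$, let $\nu(\gamma)$ be the number of strips of
$E$ with curve $\gamma$. Properties (2) and (3) give
\[
 |X|\le\frac{D^2}k,\qquad
 \sum_{x\in X}\mu(x)\le\frac{ND}k,\qquad
 \sum_{\gamma\in\Gamma}\nu(\gamma)\le\frac{2N^2}{k^3}.
\]
A segment with given type $x$ and curve $\gamma$ is determined by its
end $q$. It is also determined by its strip, since the slope of $q$ and
the value $\pi_{j+1}(q)$ fix $q$. There are thus at most
$\min(\mu(x),\nu(\gamma))$ such segments.

For integers $r\ge1$ put $X_r=\{x:\mu(x)\ge r\}$ and
$\Gamma_r=\{\gamma:\nu(\gamma)\ge r\}$, so that
$\sum_r|X_r|=\sum_x\mu(x)$ and
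$\sum_r|\Gamma_r|=\sum_\gamma\nu(\gamma)$. By \eqref{eq:PS} and
H\"older's inequality,
\begin{align*}
 \frac{ND}4\le\sum_r I(X_r,\Gamma_r)
 &\ll|X|^{1/3}\sum_r|X_r|^{1/3}|\Gamma_r|^{2/3}
      +\frac{ND}k+\frac{N^2}{k^3}\\
 &\ll\Bigl(\frac{D^2}k\Bigr)^{1/3}\Bigl(\frac{ND}k\Bigr)^{1/3}
      \Bigl(\frac{N^2}{k^3}\Bigr)^{2/3}+\frac{ND}k+\frac{N^2}{k^3}.
\end{align*}
Dividing by $ND$ and using $D\ge k$ in the last term gives
\[
 1\ll\Bigl(\frac N{k^4}\Bigr)^{2/3}+\frac1k+\frac N{k^4}.
\]
Whichever term is largest, $k\ll N^{1/4}$. Hence
$\tau=N/(8k)\gg N^{3/4}$.
\end{proof}

\subsection*{Use of artificial intelligence}
The arguments and text of this note were produced by the language model
Claude. The proofs have not been formally verified.

\end{document}
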